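\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bk}{\bar\kappa}

\begin{document}

\title[Optimal growth in mean field Bellman systems]{Optimal growth conditions for Bellman systems with mean field dependent dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic games; Bellman system; mean field equation; critical exponent; weak solution; nonexistence}

\begin{abstract}
We study the system of $N$ Bellman equations and one Fokker--Planck equation that describes Nash points of games whose costs and dynamics depend pointwise on the density $m$. The costs behave like $m^r|v|^2+O(m^{2s_0})$ and the controlled drift like $m^sv$, with $r\ge 2s$. Bensoussan, Bul\'{\i}\v{c}ek and Frehse constructed weak solutions with bounded value functions for initial densities in $L^\sigma$, $\sigma=r-2s+1$, and small $s_0$. We enlarge their range. When the uncontrolled part of the drift is bounded, we find the optimal range: $2s_0<2\sigma/d$ in dimension $d\ge2$, and $2s_0<\sigma+1$ for $d=1$. For bounded initial densities we then also obtain existence under the dimension-free condition $2s_0<r-2s$. For $2s_0>r-2s+2/d$ existence can fail even if the initial density is constant.
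\end{abstract}

\maketitle

\section{Introduction}

Since the work of Lasry and Lions \cite{LL}, a single Bellman equation coupled pointwise with a Fokker--Planck equation has been studied in detail. Weak solutions for couplings bounded from below were obtained by Porretta \cite{P}, and congestion models are treated in \cite{AL,AP}. For a quadratic Hamiltonian and the coupling $-m^\gamma$ the critical exponent is $\gamma=2/d$. Solutions exist below it \cite{CT,CGo}, and on $\R^d$ classical solutions may fail to exist from this value on \cite{CGh}.

Games with $N$ competing players lead to a system of Bellman equations with quadratic growth, for which there is in general neither a variational principle nor a comparison principle. Bensoussan, Breit and Frehse \cite{BBrF} treated costs that depend on the density. Bensoussan, Bul\'{\i}\v{c}ek and Frehse \cite{BBF} allowed the dynamics to depend on it as well. We know of no later improvement of their theorem, and the recent survey \cite{G} lists such systems as largely unexplored.

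The theorem of \cite{BBF} restricts the growth $m^{2s_0}$ of the costs. For instance, if the control terms do not grow with $m$, it needs $2s_0<6/(5d+10)$. Here we ask for the true threshold. In the case just mentioned it is $2/d$ for any number of players, as for the scalar problem. In general it is the smaller of two numbers, one dictated by the initial layer and the other by condensation of mass. The precise statements, and the cases we leave open, are in Section~\ref{S:main}.

The combinations of value functions that we use, and the identification of the limit by sub- and supersolutions, come from \cite{BF,BBF12,BBF}; see also the positive spanning condition in \cite{XZ}. The gain over \cite{BBF} has three sources. We bound the value functions $u$ by almost scale invariant norms of $m$, using Khasminskii's argument \cite{K}. We interpolate with the conserved mass at each fixed time. Finally, we test the two equations jointly with products of nonlinear functions of $m$ and $u$. A weight that depends on $\|u\|_\infty$ then shows that the controls cannot raise the density much above the level $\|u\|_\infty^{1/(r-2s)}$. One of the counterexamples adapts the moment argument of Toscani \cite{T}.

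\section{Derivation of the system}

\subsection{The full system}
Let $\Omega=\R^d/\mathbb{Z}^d$ and $Q=(0,T)\times\Omega$. Player $i\in\{1,\dots,N\}$ chooses a control $v^i:Q\to\R^M$ and pays
\[
\int_Q mf^i(m,v)+\int_\Omega u_T^i\,m(T),\qquad v=(v^1,\dots,v^N),
\]
where $m$ is the density generated by the drift $g(m,v)$. We suppress the dependence of $f$ and $g$ on $(t,x)$, and subscripts $m$ and $v^i$ denote partial derivatives. Put
\[
S^i:=f^i+mf^i_m,\qquad \tilde g:=g+mg_m,\qquad L^i(m,v,P):=S^i+P^i\cdot\tilde g
\]
for $P=(P^1,\dots,P^N)\in\R^{dN}$. Varying the $i$-th cost with respect to $v^i$, and introducing the adjoint state $u^i$, leads to the following necessary conditions for a Nash point \cite[Section 2.1]{BBF}:
\begin{align}
\partial_tm-\Delta m+\diver(mg(m,v))&=0, & m(0)&=m_0,\label{FP}\\
-\partial_tu-\Delta u&=L(m,v,\nabla u), & u(T)&=u_T,\label{HJ}\\
f^i_{v^i}(m,v)+\nabla u^i\,g_{v^i}(m,v)&=0, & i&=1,\dots,N.\label{Nash}
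\end{align}

\subsection{Structural assumptions on $f$ and $g$}
We fix $r\ge2s\ge0$, $s_0\ge s_1\ge0$ and $\alpha\in[0,1)$, and write
\[
\gamma:=2s_0,\qquad \beta:=r-2s,\qquad \sigma:=\beta+1,\qquad \kappa:=\beta+\frac2d,
\]
\[
\mu:=1+m,\qquad \en:=\mu^r|v|^2,\qquad R:=\mu^\gamma+|v|^{1+\alpha}.
\]
The functions $f^i$, $f^i_m$, $f^i_{v^i}$ are measurable in $(t,x)$ and continuous in $(m,v)\in[0,\infty)\times\R^{MN}$. With positive constants $K,K_0,C_0$ we assume, for all $i$,
\begin{gather}
|S^i|\le K(\en+\mu^\gamma),\qquad |f^i_{v^i}|\le K\big(\mu^r|v|+\mu^{(r+\gamma)/2}\big),\label{A1}\\
\sum_jS^j\ge C_0\en-K\mu^\gamma,\qquad f^i_{v^i}\cdot v^i\ge C_0\mu^r|v^i|^2-KR,\label{A2}\\
f^i\text{ is convex in }v^i,\qquad f^i|_{v^i=0}\le KR,\qquad S^i\le K_0f^i+KR,\label{A3}\\
v\mapsto(f^1_{v^1},\dots,f^N_{v^N})\text{ is strictly monotone.}\label{A4}
\end{gather}
The drift has the form
\[
g=g_1+b_0(m),\qquad g_1:=b_1(m)\sum_jA^j(t,x)v^j,
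\]
where $b_0,b_1$ are of class $C^1$, the $d\times M$ matrices $A^j$ are measurable, and
\begin{equation}\label{A5}
\begin{gathered}
|b_1|+m|b_1'|\le K\mu^s,\qquad |b_0|+m|b_0'|\le K\mu^{s_1},\\
|A^j|\le K,\qquad |\xi A^j|\le C_1|\xi A^i|\quad\text{for all }i,j\text{ and }\xi\in\R^d.
\end{gathered}
\end{equation}
Some results also use a smallness condition: $b_1$ does not vanish and, for some $\delta<1$,
\begin{equation}\label{Sm}
C_1\sqrt N\,\frac{m|b_1'|}{|b_1|}\,|v|\sum_i|f^i_{v^i}|\le\delta\sum_iS^i+K\mu^\gamma .
\end{equation}

The hypotheses of \cite[Section 2.2]{BBF} imply \eqref{A1}--\eqref{Sm} with $s_1=s_0$. (We read their $m^{2s_0}$ as $1+m^{2s_0}$, as their example requires, and we place $\delta$ in \eqref{Sm} where their proof uses it.) Our hypotheses are slightly weaker. The last term in \eqref{A1} is only $\mu^{s_0}$ in \cite{BBF}, and we need no second derivative of $b_0$.

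\subsection{Prototypical example}
For bounded measurable $B^i$ and $c^i$ of any sign, let
\[
f^i=\mu^r|v^i|^2+B^i\cdot v+c^i\mu^{\gamma},\qquad b_1=\mu^s.
\]
Then \eqref{A1}--\eqref{A4} hold. Moreover,
\[
\sum_i|f^i_{v^i}|\le2\sqrt N\mu^r|v|+C,\qquad \sum_iS^i\ge\Big(1+\frac{rm}{\mu}\Big)\en-C|v|-C\mu^\gamma,
\]
so \eqref{Sm} holds if $2C_1Ns<1+r$.

\subsection{Statement of main results}\label{S:main}
A \emph{weak solution} is a triple $(m,u,v)$ with
\[
0\le m\in L^{1+\gamma}(Q),\qquad u\in L^\infty(Q)\cap L^2(0,T;W^{1,2}),\qquad \mu\en\in L^1(Q),
\]
which satisfies \eqref{Nash} almost everywhere and
\begin{align}
\int_Qm(\partial_t\varphi+\Delta\varphi+g\cdot\nabla\varphi)&=-\int_\Omega m_0\varphi(0)&&\forall\varphi\in C_c^\infty([0,T)\times\Omega),\label{wm}\\
\int_Q(u\,\partial_t\varphi+\nabla u\cdot\nabla\varphi-L\varphi)&=\int_\Omega u_T\varphi(T)&&\forall\varphi\in C_c^\infty((0,T]\times\Omega).\label{wu}
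\end{align}
All of this integrability is part of the conclusion in \cite{BBF}. It implies $mg,L\in L^1(Q)$, so $m$ and $u$ are given by Duhamel's formula. We call a weak solution \emph{regular} if, in addition, $m\in L^\infty(Q)\cap L^2(0,T;W^{1,2})$ and $g,L\in L^2(Q)$.

Let $\sigma\le p<\infty$, and put
\[
\Theta:=\kappa\quad\text{if }d\le2,\qquad \Theta:=\sigma-\tfrac{d-2}{2}\gamma\quad\text{if }d\ge3 .
\]
We consider three alternative conditions:
\begin{itemize}
\item[(I)] $\gamma<2/d$ and $\gamma\le1$;
\item[(II)] \eqref{Sm} holds, $2s_1<\kappa$ and $\gamma<(1-2s_1/\kappa)\,\Theta$;
\item[(III)] \eqref{Sm} holds, $d\ge3$ and $\gamma<\min\{\beta,\ 2p/d,\ \kappa-2s_1\}$.
\end{itemize}

\begin{Theorem}\label{T1}
Assume \eqref{A1}--\eqref{A5} and one of {\rm(I)--(III)}. Then every regular solution of \eqref{FP}--\eqref{Nash} satisfies
\begin{equation}\label{est}
\sup_{t}\big(\|m(t)\|_\sigma+\|u(t)\|_\infty\big)+\int_Q\big(|\nabla u|^2+m^{1+\gamma}+\mu^{1+r}|v|^2\big)\le C,
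\end{equation}
and, if $p>1$, also $\int_Q\mu^{\sigma-2}|\nabla m|^2\le C$. The constant depends only on $T$, $p$, the structural constants, and bounds for $\|m_0\|_p$ and $\|u_T\|_\infty$.
\end{Theorem}

\begin{Theorem}\label{T2}
Under the same assumptions, for every $u_T\in L^\infty(\Omega;\R^N)$ and every nonnegative $m_0\in L^p(\Omega)$ there is a weak solution satisfying the estimates of Theorem~\ref{T1}.
\end{Theorem}

\begin{Theorem}\label{T3}
Let $d\ge1$, $T>0$ and $r\ge2s\ge0$. In each of the following cases there are $f,g$ satisfying \eqref{A1}--\eqref{Sm}, with $N=1$ and $b_0=0$, such that no weak solution with $u_T=0$ exists.
\begin{itemize}
\item[(a)] $\gamma>2p/d$, or $\gamma=2p/d$ and either $d\ge3$ or $p=1$. Here $m_0$ is a suitable probability density in $L^p(\Omega)$.
\item[(b)] $\gamma>\kappa$. Here $m_0\equiv1$.
\end{itemize}
\end{Theorem}

Together these theorems give the following.

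\begin{Corollary}\label{Cor}
Let $s_1=0$ and $p=\sigma$. A weak solution exists for all data satisfying \eqref{A1}--\eqref{Sm} if
\[
2s_0<\min\Big\{\frac{2(r-2s+1)}{d},\ r-2s+\frac2d\Big\},
\]
and this is false for every larger $s_0$. For $d\ge3$ it is false in the case of equality as well.
\end{Corollary}

The range is also optimal in the following situations.
\begin{itemize}
\item If $r=2s$ and $d\ge2$, the threshold is $\gamma=2/d$ for every $p$ and every $s_1\le s_0$, and \eqref{Sm} is not needed.
\item If $d\le2$ and $s_1=0$, the threshold is $\gamma=\kappa$ for every $p$.
\item If $d\ge3$, $s_1=0$ and $p\le d\beta/2$, existence holds exactly for $\gamma<2p/d$.
\end{itemize}

Let us compare with \cite[Theorems 2.1 and 2.2]{BBF}; we refer to the arXiv version. There $p=\sigma$ and $s_1=s_0$, condition \eqref{Sm} is always assumed, and the proof uses
\begin{gather*}
\gamma(d+2)<\sigma(d+2)-d,\qquad \gamma<\sigma/d,\\
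4(\gamma(d+2)-1)_+<\sigma(d+2)-d-(\gamma-\sigma+1)_+(d+2).
\end{gather*}
These inequalities imply (II). For $d\ge2$, the bound $\gamma<\sigma/d$ alone gives $\gamma<\Theta/2$ and $\gamma<\kappa/2$. For $d=1$, the last inequality gives $\gamma<\kappa/4$. The bound $\gamma<\sigma/d$ is assumed in Section 4.3 of \cite{BBF} but does not appear in the statements, and it cannot simply be dropped. Indeed, $d=10$, $r=4$, $s=0$, $s_0=\frac12$ satisfy the other two inequalities, while Theorem~\ref{T3}(a) applies. The example in (a) belongs to the class of \cite{BBF}. The example in (b) uses our weaker form of \eqref{A1} when $r>0$.

Some cases remain open. For $d\ge3$, $\beta>0$, $s_1=0$ and bounded $m_0$, we prove existence for $\gamma<\max\{\beta,2\sigma/d\}$ and nonexistence for $\gamma>\kappa$. We could not close the gap between them, whose length is at most $2/d$. We do not settle the endpoint of Corollary~\ref{Cor} for $d\le2$ and $\beta>0$. We do not claim that the dependence on $s_1$ in (II) and (III) is optimal and, like \cite{BBF}, we do not treat $r<2s$.

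\section{Algebraic estimates for Lagrangians and Hamiltonians}

For $0<\eps\le1/(2N)$ consider the linear forms
\[
\ell_0(\xi):=-\sum_j\xi^j,\qquad \ell_i(\xi):=\xi^i-\eps\sum_j\xi^j\quad(i=1,\dots,N),
\]
which we apply to $u$, $L$ and $P$. They have no common kernel and satisfy $\sum_{i\ge1}\ell_i+(1-N\eps)\ell_0=0$. Hence
\begin{equation}\label{span}
|\xi|\le C\max_{0\le j\le N}\ell_j(\xi)\qquad\text{for all }\xi\in\R^N .
\end{equation}
From \eqref{A5}, $\beta\ge0$ and $2s_1\le\gamma$ we get
\begin{equation}\label{gb}
|g_1|+m|\partial_mg_1|\le C\mu^{-\beta/2}\sqrt\en,\qquad |\tilde g|\le C(\sqrt\en+\mu^{\gamma/2}).
\end{equation}
Condition \eqref{Nash}, with $P$ in place of $\nabla u$, reads
\begin{equation}\label{NashP}
f^i_{v^i}(m,v)+b_1(m)P^iA^i=0,\qquad i=1,\dots,N.
\end{equation}
The map in \eqref{A4} is continuous, strictly monotone and, by \eqref{A2}, coercive. So \eqref{NashP} has a unique solution $v=\omega(t,x,m,P)$. It is measurable in $(t,x)$. It is locally bounded in $(m,P)$ by \eqref{A2}, and therefore continuous in $(m,P)$ by uniqueness.

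The next lemma is essentially \cite[Lemma 3.1]{BBF}. We prove it because our assumptions are weaker.

\begin{Lemma}\label{L1}
One can choose $\eps$ and $C_*>0$ such that \eqref{NashP} implies
\begin{align}
\ell_0(L)+\tfrac{C_0}{2}\en&\le C_*(|\ell_0(P)|^2+\mu^\gamma),\label{Le1}\\
\ell_i(L)&\le C_*(|\ell_i(P)|^2+\mu^\gamma),\qquad i=1,\dots,N,\label{Le2}\\
|L|&\le C(\en+|P|^2+\mu^\gamma).\label{Le3}
\end{align}
If \eqref{Sm} holds, then also
\begin{equation}\label{Le4}
\sum_i\big(S^i+mP^i\cdot\partial_mg_1\big)\ge(1-\delta)C_0\en-2K\mu^\gamma .
\end{equation}
\end{Lemma}

\begin{proof}
Inequalities \eqref{Le1} and \eqref{Le3} follow from \eqref{A1}, \eqref{A2}, \eqref{gb} and Young's inequality. By \eqref{A5} and \eqref{NashP},
\begin{equation}\label{range}
|b_1P^iA^j|\le C_1|f^i_{v^i}|\qquad\text{for all }i,j.
\end{equation}
Thus $m|\sum_iP^i\cdot\partial_mg_1|$ is at most the left side of \eqref{Sm}, and \eqref{Le4} follows from \eqref{A2}.

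To prove \eqref{Le2}, put $X:=\ell_i(P)$ and $\Pi:=f^i_{v^i}\cdot v^i=-b_1P^iA^iv^i$. In this paragraph the constants do not depend on $\eps$. Inserting $P^i=X+\eps\sum_jP^j$ and using \eqref{range}, \eqref{A1} and $2s\le r$, we obtain
\begin{align*}
\Pi&\le C\mu^{r/2}|v^i|\big(|X|+\eps\sqrt\en+\mu^{\gamma/2}\big)\\
&\le\tfrac{C_0}2\mu^r|v^i|^2+C(|X|^2+\eps^2\en+\mu^\gamma).
\end{align*}
By \eqref{A2} the first term on the right is at most $(\Pi+KR)/2$. Hence $\Pi\le C(|X|^2+\eps^2\en+R)$. Convexity gives $f^i\le f^i|_{v^i=0}+\Pi$, so by \eqref{A3} the same bound holds for $S^i$. Therefore
\begin{align*}
\ell_i(L)&=S^i-\eps\sum_jS^j+X\cdot\tilde g\\
&\le(C\eps^2-C_0\eps)\en+C(|X|^2+R)+C|X|(\sqrt\en+\mu^{\gamma/2}).
\end{align*}

Now fix $\eps$ with $C\eps\le C_0/2$. The terms $|v|^{1+\alpha}$ and $|X|\sqrt\en$ are absorbed by Young's inequality, and \eqref{Le2} follows.
\end{proof}

\section{Uniform a priori estimates -- Proof of Theorem~\ref{T1}}\label{S:est}

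To cover the approximations of Section~\ref{S:ex}, we treat a more general system. Let $\vt:Q\to[0,1]$ be measurable and let $0<n\le\infty$. Suppose that \eqref{Nash} holds and that
\begin{equation}\label{cut}
\begin{gathered}
\partial_tm-\Delta m+\diver(mG)=0,\qquad G:=\vt g_1+b_0(\min\{m,n\}),\\
-\partial_tu-\Delta u=\vt L,
\end{gathered}
\end{equation}
with $m(0)=m_0$ and $u(T)=u_T$. We assume that $m\ge0$, that $m,u\in L^\infty(Q)\cap L^2(0,T;W^{1,2})$, and that $\vt g_1,\vt L\in L^2(Q)$. Then $\vt\en\in L^1(Q)$ by \eqref{Le1}, and the chain rule applies to $C^2$ functions of $(m,u)$. No constant below depends on $\vt$ or $n$. Theorem~\ref{T1} is the case $\vt=1$, $n=\infty$.

Each of (I)--(III) implies $\gamma<\kappa$. We fix $\tau\in(0,\sigma)$, $\tau\ne1$, so close to $\sigma$ that
\[
\bk:=\tau-1+2/d>\gamma\ge2s_1 .
\]
In case (II) it will be taken closer still. We write $w:=\sum_iu^i$ and
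\[
U:=2+\|u\|_{L^\infty(Q)},\qquad W:=\int_Q\vt\,m\,\en,\qquad Y:=1+\int_0^T\|\mu^{\tau/2}\|_{1,2}^2\,dt .
\]

\subsection{Estimates for $m$}
The mass $\|m(t)\|_1$ is constant. Let $\phi\in C^2[0,\infty)$ be convex, and test the first equation in \eqref{cut} with $\phi'(m)$. The term with $b_0$ is the divergence of a function of $m$, so its integral vanishes. Young's inequality and \eqref{gb} give
\begin{equation}\label{ent}
\begin{split}
\int_\Omega\phi(m(t))&+\frac12\int_0^t\!\!\int_\Omega\phi''|\nabla m|^2\\
&\le\int_\Omega\phi(m_0)+C\int_Q\vt\,\phi''m^2\mu^{-\beta}\en .
\end{split}
\end{equation}
Take $\phi=\mu^\tau/(\tau(\tau-1))$. The last integral is then at most $W$. If $\tau<1$, the integrals of $\phi$ are bounded in terms of the mass. Since $\mu\le2\|\mu\|_1$ on at least half of $\Omega$, Poincar\'e's inequality gives $\|\mu^{\tau/2}\|_{1,2}\le C(1+\|\nabla\mu^{\tau/2}\|_2)$. Hence
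\begin{equation}\label{YW}
Y\le C(1+W).
\end{equation}

At each time we apply the Gagliardo--Nirenberg inequality to $\mu^{\tau/2}$, interpolating between $W^{1,2}$ and $L^{2/\tau}$. (This is valid also for $2/\tau<1$, by H\"older's inequality.) The $L^{2/\tau}$ norm is fixed by the mass, so
\begin{equation}\label{GN}
\int_\Omega\mu^{1+\rho}\le C\|\mu^{\tau/2}\|_{1,2}^{2\rho/\bk}.
\end{equation}
Here $\rho\ge0$ is arbitrary if $d\le2$, and $1+\rho\le\tau d/(d-2)$ if $d\ge3$. In particular,
\begin{equation}\label{GNQ}
\int_Q\mu^{1+\rho}\le CY^{\rho/\bk}\qquad\text{for }0\le\rho\le\bk .
\end{equation}

\subsection{Estimates for $u$}
We denote the heat kernel of $\Omega$ by $\Gamma_t$.

\begin{Lemma}\label{L2}
Let $1\le q\le\infty$ and $1<a<\infty$ satisfy $\frac1a+\frac d{2q}<1$. If $\mu^\gamma\le\Lambda+F$ with a constant $\Lambda\ge0$ and a bounded function $F\ge0$, then
\[
U\le C\Big(1+\Lambda+\int_0^T\|F\|_q^a\,dt\Big).
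\]
\end{Lemma}

\begin{proof}
Fix $j\in\{0,\dots,N\}$, and put $z:=\ell_j(u)-C_*\Lambda(T-t)$ and $Z:=\exp(C_*z)$. By Lemma~\ref{L1} and $0\le\vt\le1$,
\[
-\partial_tZ-\Delta Z\le C_*^2FZ .
\]
We use Duhamel's formula, the bound $\|\Gamma_t*h\|_\infty\le Ct^{-d/(2q)}\|h\|_q$, and H\"older's inequality in time. For every $[t_0,t_1]\subset[0,T]$ they give
\[
\sup_{[t_0,t_1]}\|Z\|_\infty\le\|Z(t_1)\|_\infty+C_2\Big(\int_{t_0}^{t_1}\|F\|_q^a\Big)^{1/a}\sup_{[t_0,t_1]}\|Z\|_\infty .
\]
Divide $[0,T]$ into at most $1+(2C_2)^a\int_0^T\|F\|_q^a$ intervals on each of which $C_2(\int\|F\|_q^a)^{1/a}\le\frac12$. Across each interval, $\|Z\|_\infty$ grows at most by the factor $2$. Taking logarithms bounds $\ell_j(u)$ from above, and \eqref{span} completes the proof.
\end{proof}

\subsection{Joint estimates for $m$ and $u$}
Let $\psi=\psi(m)\ge0$ and $\Phi=\Phi(w)\ge0$ be of class $C^2$, with $\Phi'\le0$. We compute $\frac{d}{dt}\int_\Omega\psi\Phi$ from \eqref{cut}. The terms containing $\nabla m\cdot\nabla w$ cancel, because one equation runs forward and the other backward. Integrating in time and dropping $\int_\Omega\psi\Phi\ge0$ at $t=0$, we find
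\begin{equation}\label{dual}
\begin{split}
&\int_Q\Big[\psi\Phi''|\nabla w|^2+|\Phi'|\Big(\vt\psi\sum_iS^i+(\vt\psi\tilde g-m\psi'G)\cdot\nabla w\Big)\Big]\\
&\qquad\le\int_\Omega(\psi\Phi)(T)+\int_Q\psi''\Phi\,\big(|\nabla m|^2-mG\cdot\nabla m\big).
\end{split}
\end{equation}
We shall mostly use
\begin{equation}\label{Phi}
\Phi(w):=\frac{(2NU-w)^2}{2NU},
\end{equation}
for which $0<\Phi\le5NU$, $1\le-\Phi'\le3$ and $\Phi''=1/(NU)$ on the range of $w$.

\begin{Lemma}\label{L3}
{\rm(a)} If \eqref{Sm} holds, then $W+Y\le CU^{\bk/(\bk-2s_1)}$.

{\rm(b)} Even without \eqref{Sm}, $W+Y$ is bounded in terms of $U$ and the data.
\end{Lemma}

\begin{proof}
Take $\psi=m$ in \eqref{dual}. The last integral vanishes, and
\[
\vt\tilde g-G=\vt m\,\partial_mg_1+B,\qquad |B|\le C\mu^{s_1}.
\]

(a) Choose $\Phi$ as in \eqref{Phi}. We use \eqref{Le4}, the inequality $3|B||\nabla w|\le\Phi''|\nabla w|^2+CU\mu^{2s_1}$, and \eqref{GNQ}. This yields
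\[
W\le CU+C\int_Q\big(U\mu^{1+2s_1}+\mu^{1+\gamma}\big)\le C\big(UY^{2s_1/\bk}+Y^{\gamma/\bk}\big).
\]
Both powers of $Y$ are less than one, so \eqref{YW} gives the claim.

(b) By \eqref{A2} and \eqref{gb},
\[
\vt\sum_iS^i+(\vt\tilde g-G)\cdot\nabla w\ge\tfrac{C_0}2\vt\en-C_3|\nabla w|^2-C\mu^\gamma .
\]
The choice $\Phi=\exp(-C_3w)$ removes the gradient term. Hence $W\le C(U)Y^{\gamma/\bk}$, and we conclude by \eqref{YW}.
\end{proof}

\subsection{Uniform $L^\infty$ bounds}
We now show that $U\le C$.

\subsubsection*{Case {\rm(I)}}
Apply Lemma~\ref{L2} with $\Lambda=0$, $F=\mu^\gamma$, $q=1/\gamma$ and $a$ large. The norm $\|F\|_q$ is fixed by the mass, so $U\le C$. In the other two cases we may therefore assume $\gamma>0$.

\subsubsection*{Case {\rm(II)}}
Let $q:=\frac{\tau d}{(d-2)\gamma}$ if $d\ge3$. Since $\Theta>0$, we have $q>d/2$ for $\tau$ close to $\sigma$. If $d\le2$, let $q$ be large and finite. For $a>2q/(2q-d)$, inequality \eqref{GN} gives
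\[
\|\mu^\gamma\|_q^a\le C\|\mu^{\tau/2}\|_{1,2}^{2\theta},\qquad \theta:=\frac{a(\gamma q-1)}{q\bk}.
\]
At the limiting value $a=2q/(2q-d)$ we have
\[
\theta=\frac{\gamma}{\tau-\frac{d-2}2\gamma}\quad\text{if }d\ge3,\qquad \lim_{q\to\infty}\theta=\frac\gamma\bk\quad\text{if }d\le2 .
\]
Both expressions tend to $\gamma/\Theta$ as $\tau\to\sigma$. By (II), we can thus fix $\tau,q,a$ such that $\theta<1-2s_1/\bk$. Lemma~\ref{L2}, H\"older's inequality and Lemma~\ref{L3}(a) give
\[
U\le CY^\theta\le CU^{\theta\bk/(\bk-2s_1)} .
\]
The last exponent is less than one, so $U\le C$.

\subsubsection*{Case {\rm(III)}}
Here $\beta>0$ and $p>1$. Choose
\[
\gamma<\nu_1<\nu_0<\min\{\beta,\kappa-2s_1\},\qquad \lambda_0:=U^{1/\nu_0},\qquad \lambda:=U^{1/\nu_1}.
\]
With a number $J\ge2$, to be fixed in terms of the data, put
\[
\chi(m):=\Big(\frac{m}{m+\lambda}\Big)^J,\qquad \psi(m):=m^{p-\beta}\chi(m).
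\]
The constants below may depend on $J$ but not on $\lambda$. We have $m|\psi'|+m^2|\psi''|\le C\psi$. Set
\[
\mathcal E:=\sup_t\int_\Omega m^p\chi+\int_Qm^{p-2}\chi|\nabla m|^2,\qquad \mathcal W:=\int_Q\vt\psi\,\en .
\]

Let $\phi''=m^{p-2}\chi$ with $\phi(0)=\phi'(0)=0$. Since $\chi$ is increasing and $\chi(m/2)\ge2^{-J}\chi(m)$, we have $c\,m^p\chi\le\phi\le Cm^p$. Thus \eqref{ent} gives
\begin{equation}\label{EW}
\mathcal E\le C(1+\mathcal W).
\end{equation}
Apply H\"older's and Sobolev's inequalities to $y:=(m^p\chi)^{1/2}$. They give
\begin{equation}\label{Sob}
\int_Q\psi m^\kappa=\int_Qm^{2/d}y^2\le\int_0^T\|m\|_1^{2/d}\|y\|_{\frac{2d}{d-2}}^2\,dt\le C\mathcal E .
\end{equation}

Next we use \eqref{dual} with this $\psi$ and with $\Phi$ from \eqref{Phi}. By \eqref{gb} and \eqref{A5},
\[
\vt^2|\tilde g|^2+|G|^2\le C(\vt\mu^{-\beta}\en+\mu^{2s_1}).
\]
We absorb the term linear in $\nabla w$ into $\psi\Phi''|\nabla w|^2$ and use \eqref{A2}. The result is
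\begin{equation}\label{key}
\begin{split}
\mathcal W\le{}&CU\int_\Omega\psi(m(T))\\
&+C\int_Q\psi\Big(U\frac{|\nabla m|^2}{m^2}+U\vt\mu^{-\beta}\en+U\mu^{2s_1}+\mu^\gamma\Big).
\end{split}
\end{equation}
We split both integrals at the level $m=\lambda_0$.

On $\{m\ge\lambda_0\}$ the choice of $\nu_0$ gives, for some $\eta>0$,
\[
Um^{-\beta}+(U\mu^{2s_1}+\mu^\gamma)m^{-\kappa}\le CU^{-\eta}.
\]
By \eqref{Sob}, this set contributes at most $CU^{-\eta}(\mathcal E+\mathcal W)$ to \eqref{key}.

On $\{m<\lambda_0\}$ we have $\psi\le m^2\lambda_0^{p-\beta-2}(\lambda_0/\lambda)^J$ and $|\nabla m|^2\le C\lambda_0^2|\nabla\mu^{\tau/2}|^2$. This set therefore contributes at most
\[
CU\lambda_0^{p-\beta-2}\big(\lambda_0^2Y+\lambda_0W+\lambda_0^{2+\gamma}\big)\Big(\frac{\lambda_0}\lambda\Big)^J\le CU^{k_0-J(1/\nu_1-1/\nu_0)} .
\]
Here we used Lemma~\ref{L3}(a), and $k_0$ does not depend on $J$. We fix $J$ so large that the last exponent is negative.

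Together with \eqref{EW}, this proves
\[
\mathcal E+\mathcal W\le C+CU^{-\eta}(\mathcal E+\mathcal W).
\]
Hence either $U\le C$, and we are done, or $\mathcal E\le C$. In the second case, since $\chi\ge2^{-J}$ for $m\ge\lambda$, the function $F:=(2m)^\gamma1_{\{m\ge\lambda\}}$ is bounded in $L^\infty(0,T;L^{p/\gamma})$. Moreover, $\mu^\gamma\le(2\lambda)^\gamma+F$ and $p/\gamma>d/2$. Lemma~\ref{L2} gives
\[
U\le C(1+\lambda^\gamma)=C(1+U^{\gamma/\nu_1}).
\]
As $\gamma<\nu_1$, we again obtain $U\le C$.

\subsection{Uniform estimates for $\nabla u$}
In all three cases we now know that $U\le C$. Lemma~\ref{L3}(b) gives $W+Y\le C$, and \eqref{GNQ} bounds $\int_Q\mu^{1+\bk}$. We apply \eqref{ent} with $\phi=\mu^\sigma$ if $\sigma>1$, and with $\phi=\mu\log\mu$ if $\sigma=1<p$. Its right side is at most $C(1+W)$. This gives the bounds for $\|m(t)\|_\sigma$ and $\nabla m$ in Theorem~\ref{T1}. For $\sigma=p=1$ only the mass bound is claimed.

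Finally, let $z=\ell_j(u)$ and $Z=\exp(2C_*z)$. Then $Z$ is bounded above and away from zero, and
\[
-\partial_tZ-\Delta Z=2C_*Z\big(\vt\ell_j(L)-2C_*|\nabla z|^2\big).
\]
Integrating over $Q$ and using \eqref{Le1} and \eqref{Le2}, we bound $\int_Q|\nabla z|^2$ for every $j$. The case $j=0$ also bounds $\int_Q\vt\en$. With \eqref{Le3} we arrive at
\begin{equation}\label{final}
U+\int_Q\big(|\nabla u|^2+\vt\mu\en+\vt|L|+\mu^{1+\bk}\big)\le C .
\end{equation}
Since $\gamma<\bk$, Theorem~\ref{T1} is proved.\qed

\section{Existence of solution -- Proof of Theorem~\ref{T2}}\label{S:ex}

\subsection{Approximation}
Fix $n\in\mathbb N$. Given $0\le\bar m\in L^2(Q)$ and $\bar u\in L^2(0,T;W^{1,2})$, put $\bar v:=\omega(\cdot,\bar m,\nabla\bar u)$. Evaluate $L$, $g_1$ and $b_0(\min\{\cdot,n\})$ at $(\bar m,\bar v,\nabla\bar u)$, and set
\[
\vt:=\frac{n}{n+|L|+|g_1|}.
\]
Then $G$ and $\vt L$ are bounded by a constant depending on $n$. Let $(m,u)$ solve the resulting linear equations \eqref{cut} with $m(0)=\min\{m_0,n\}$ and $u(T)=u_T$.

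By the linear theory \cite[Chapters III and IV]{LSU}, $m\ge0$, and the following are bounded independently of $(\bar m,\bar u)$:
\begin{itemize}
\item $m$ and $u$ in $L^\infty(Q)\cap L^2(0,T;W^{1,2})$;
\item $\partial_tm$ in $L^2(0,T;(W^{1,2})^*)$;
\item $u-\Gamma_{T-t}*u_T$ in $W^{2,1}_2(Q)$.
\end{itemize}
So the map $(\bar m,\bar u)\mapsto(m,u)$ has relatively compact range in $L^2(Q)\times L^2(0,T;W^{1,2})$. It is continuous, by the continuity of $\omega$ and dominated convergence. Schauder's theorem provides a fixed point $(m_n,u_n)$.

We mark all associated quantities with the index $n$. Section~\ref{S:est} applies to them, and \eqref{final} holds uniformly in $n$.

\subsection{Limit $n\to\infty$}
By \eqref{final}, the sequence $\vt_nL_n$ is bounded in $L^1(Q)$. The fluxes satisfy
\[
m_n|G_n|\le Cm_n^{1/2}(\vt_nm_n\en_n)^{1/2}+C\mu_n^{1+s_1},
\]
so they are bounded in $L^1(Q)$ and equi-integrable. The functions $\mu_n^\gamma$ are equi-integrable too.

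The kernels $\Gamma$ and $\nabla\Gamma$ belong to $L^1(Q)$. Space-time convolution with such a kernel is compact on $L^1(Q)$, being a norm limit of operators with smooth kernels. By Duhamel's formula, a subsequence therefore satisfies
\[
m_n\to m,\qquad u_n\to u,\qquad \nabla u_n\to\nabla u\qquad\text{in $L^1(Q)$ and a.e.}
\]
Hence $v_n\to v:=\omega(\cdot,m,\nabla u)$ almost everywhere, and \eqref{Nash} holds. It follows that
\[
\vt_n\to1,\qquad G_n\to g(m,v),\qquad \vt_nL_n\to L:=L(m,v,\nabla u)\qquad\text{a.e.}
\]
Vitali's theorem gives \eqref{wm} and the convergence $\mu_n^\gamma\to\mu^\gamma$ in $L^1(Q)$. The estimates of Theorem~\ref{T1} pass to the limit by Fatou's lemma and weak lower semicontinuity. By Fatou's lemma, also $L\in L^1(Q)$.

\subsection{Identification of $L$}
It remains to prove \eqref{wu}. We use the method of \cite{BBF12,BBF}, and include the terminal condition in the argument. Fix $j\in\{0,\dots,N\}$, and put
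\[
z_n:=\ell_j(u_n),\qquad h_n:=\vt_n\ell_j(L_n),\qquad Z_n:=\exp(C_*z_n).
\]
Let $z,h,Z$ be their limits, and let $Z_T:=\exp(C_*\ell_j(u_T))$. We have
\[
-\partial_tZ_n-\Delta Z_n=C_*Z_n(h_n-C_*|\nabla z_n|^2).
\]
The right side converges almost everywhere to
\[
H:=C_*Z(h-C_*|\nabla z|^2)\in L^1(Q),
\]
and by Lemma~\ref{L1} it is at most $C\mu_n^\gamma$. For nonnegative $\varphi\in C_c^\infty((0,\infty)\times\Omega)$, Fatou's lemma thus gives
\[
\int_Q(Z\partial_t\varphi+\nabla Z\cdot\nabla\varphi)-\int_\Omega Z_T\varphi(T)\le\int_QH\varphi .
\]

For $t>T$, extend $Z$ by $Z_T$, and extend $H$ and $V:=\nabla Z$ by zero. The last inequality then says that $-\partial_tZ-\diver V\le H$ in the sense of distributions on $(0,\infty)\times\Omega$. Mollify it in $t$ at scale $\delta_1$ and in $x$ at scale $\delta_2$, and denote mollified functions by a hat. Multiplying by $\varphi/\hat Z$, we obtain
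\[
\int\Big(\log\hat Z\,\partial_t\varphi+\frac{\hat V\cdot\nabla\varphi}{\hat Z}\Big)\le\int\Big(\frac{\hat H}{\hat Z}+\frac{\hat V\cdot\nabla\hat Z}{\hat Z^2}\Big)\varphi .
\]
The function $Z$ is bounded above and away from zero. We first let $\delta_1\to0$, during which $\nabla\hat Z$ stays bounded. After this step $\hat V$ vanishes for $t>T$ and equals $\nabla\hat Z$ in $Q$. We then let $\delta_2\to0$. Since $H/Z+|\nabla Z|^2/Z^2=C_*h$, the limit is
\[
\int_Q(z\,\partial_t\varphi+\nabla z\cdot\nabla\varphi-h\varphi)-\int_\Omega\ell_j(u_T)\varphi(T)\le0 .
\]

Let $\mathcal R(\varphi)\in\R^N$ be the left side of \eqref{wu} minus its right side. We have shown that $\ell_j(\mathcal R(\varphi))\le0$ for all $j$ whenever $\varphi\ge0$. By \eqref{span}, $\mathcal R(\varphi)=0$. Every test function is a difference of two nonnegative ones, so \eqref{wu} holds and Theorem~\ref{T2} is proved.\qed

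\section{Counterexamples -- Proof of Theorem~\ref{T3}}

\subsection{The initial layer}
For (a), take $f=\mu^r|v|^2+\mu^\gamma$, $b_1=1$ and $A^1=0$. All structural assumptions hold. Any weak solution has $v=0$ and $L\ge m^\gamma$. Hence $m(t)=\Gamma_t*m_0$ and
\[
u(t)\ge\int_t^T\Gamma_{t'-t}*m(t')^\gamma\,dt' .
\]
Let $m_0$ be the normalization of
\[
|x|^{-d/p}\,\big|\log|x|\big|^{-b}\,1_{\{|x|<1/4\}},\qquad b>1/p,
\]
so that $m_0\in L^p(\Omega)$. Put $b':=b$ if $p>1$, and $b':=b-1$ if $p=1$. For $t$ less than some small $t_0$ and $|x|<\sqrt t$, we have
\[
m(t,x)\ge ct^{-d/2}\int_{\{|y|<\sqrt t\}}m_0\ge ct^{-d/(2p)}|\log t|^{-b'}.
\]
If $|x|<\sqrt t$, $t'\ge2t$ and $|y|<\sqrt{t'}$, then $\Gamma_{t'-t}(x-y)\ge c(t')^{-d/2}$. Consequently, for $|x|<\sqrt t$,
\[
u(t,x)\ge c\int_{2t}^{t_0}(t')^{-d\gamma/(2p)}|\log t'|^{-b'\gamma}\,dt' .
\]
The right side diverges as $t\to0$ if $\gamma>2p/d$. It also diverges if $\gamma=2p/d$ and $b'=1/\gamma$. This choice of $b'$ is compatible with $b>1/p$ when $p=1$, and when $\gamma<p$, that is, when $d\ge3$. Thus $u$ is unbounded, a contradiction.

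\subsection{Condensation}
For (b), the assumption $\gamma>\beta+2/d$ allows us to choose $k$ with
\[
\frac1d<k\le\min\Big\{\frac{\gamma-\beta}2,\ \frac{1+\gamma}{d+2}\Big\}.
\]
Let $\zeta(x):=\sum_{j=1}^d(1-\cos2\pi x_j)\ge0$. Its critical points are finite in number and nondegenerate, and $1/k<d$. Hence
\[
I:=\int_\Omega|\nabla\zeta|^{-1/k}<\infty .
\]
Take $M=d$, $A^1=\mathrm{Id}$ and $b_1=\mu^s$. With a large constant $\Lambda$, let
\[
f:=\tfrac12\mu^r|v-v_*|^2,\qquad v_*:=-\Lambda\mu^{k-s}\frac{\nabla\zeta}{|\nabla\zeta|}.
\]
Then $\mu^r|v_*|^2\le\Lambda^2\mu^\gamma$, $m|\partial_mv_*|\le C|v_*|$, and
\[
S=\tfrac12\Big(1+\frac{rm}\mu\Big)\mu^r|v-v_*|^2-m\mu^r(v-v_*)\cdot\partial_mv_* .
\]
Young's inequality gives \eqref{A1}--\eqref{A3}, while \eqref{A4} and \eqref{A5} are clear. The left side of \eqref{Sm} equals $s\frac m\mu\mu^r|v||v-v_*|$, and
\[
s\frac m\mu\le\frac r{1+r}\cdot\frac12\Big(1+\frac{rm}\mu\Big).
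\]
So \eqref{Sm} holds for any $\delta\in(\frac r{1+r},1)$.

Suppose that $(m,u,v)$ is a weak solution with $m_0\equiv1$ and $u_T=0$. We first show that $u=0$. Condition \eqref{Nash} gives $v-v_*=-\mu^{s-r}\nabla u$, and therefore
\[
|L|\le C_4(|\nabla u|^2+\mu^k|\nabla u|).
\]
Test \eqref{HJ} with $\sinh(2C_4u)$. This is justified by mollification in $x$, since $u$ is bounded and $L\in L^1(Q)$. The quadratic term is absorbed, and with a constant depending on $\|u\|_\infty$ we get
\[
\sup_{(t,T)}\|u\|_2^2+\int_t^T\|\nabla u\|_2^2\le C\int_t^T\!\!\int_\Omega\mu^{2k}u^2 .
\]
The left side controls the squared norm of $u$ in $L^{2(d+2)/d}((t,T)\times\Omega)$. Moreover, $\mu^{2k}\in L^{(d+2)/2}(Q)$, because $k(d+2)\le1+\gamma$. By H\"older's inequality and the absolute continuity of the integral, $u$ vanishes on a short interval ending at $T$. Finitely many such steps give $u=0$ in $Q$.

It follows that $g=-\Lambda\mu^k\nabla\zeta/|\nabla\zeta|$. The mass equals one, so H\"older's inequality gives
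\[
1\le\Big(\int_\Omega m^{1+k}|\nabla\zeta|\Big)^{\frac1{1+k}}I^{\frac k{1+k}} .
\]
Using \eqref{wm}, we obtain
\[
\frac d{dt}\int_\Omega m\zeta=\int_\Omega m\Delta\zeta-\Lambda\int_\Omega m\mu^k|\nabla\zeta|\le4\pi^2d-\Lambda I^{-k}.
\]
At $t=0$ we have $\int_\Omega m\zeta=d$. If $\Lambda>I^k(4\pi^2d+d/T)$, this nonnegative quantity becomes negative before time $T$, which is impossible. Theorem~\ref{T3} is proved.\qed

\end{document}
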